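\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}

\def\M{{\mathcal{M}}}
\def\oM{\overline{\mathcal{M}}}
\def\cC{{\mathcal{C}}}
\def\cE{{\mathcal{E}}}
\def\cJ{{\mathcal{J}}}
\def\cL{{\mathcal{L}}}
\def\cO{{\mathcal{O}}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\rP{{\mathsf{P}}}
\def\rH{{\mathsf{H}}}
\def\rR{{\mathsf{R}}}
\def\rY{{\mathsf{Y}}}
\def\rD{{\mathsf{D}}}
\def\Pic{\mathfrak{Pic}}
\def\fZ{\mathfrak{Z}}
\def\Vout{V_{\rm out}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
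\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title{A short proof that spin classes of strata are tautological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmes, Politopoulos and Sauvaget proved that the spin class of a stratum of $k$-differentials is a tautological and computable element of the Chow ring of $\oM_{g,n}$. We deduce their theorem from the universal double ramification formula, using one plumbing computation and the residue theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Strata of $k$-differentials and their spin classes}
We work over $\CC$, and Chow groups have rational coefficients. Fix $g,n\geq 0$ with $2g-2+n>0$, an integer $k\geq 1$, and a vector $a\in\ZZ^n$ whose sum $|a|$ equals $k(2g-2+n)$. On a marked curve $(C,x_1,\ldots,x_n)$ we put $\omega_{\log}=\omega_C(\sum x_i)$ and
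\[
K_a=\omega_{\log}^{\otimes k}\Big(-\sum_i a_ix_i\Big).
\]
The \emph{stratum} $\M_g(a,k)\subset\M_{g,n}$ is the locus where $K_a$ is trivial. A trivialization is a $k$-differential $\eta$ with divisor $\sum(a_i-k)x_i$. We say that $\eta$ is \emph{of holomorphic type} if it is the $k$-th power of a holomorphic $1$-form, which requires $a\in(k\ZZ_{>0})^n$. We omit $k$ from the notation when $k=1$.

Suppose that $k$ and all the $a_i$ are odd. Then
\[
L\longmapsto L_a=L\otimes\omega_C^{\otimes\frac{k-1}{2}}\Big(-\sum_i\frac{a_i-k}{2}x_i\Big)
\]
is a bijection from the theta characteristics of $C$ to the square roots of $K_a$. At a point of the stratum there is thus exactly one $L$ with $L_a$ trivial. The parity of $h^0(L)$ splits the stratum into an even part $\M_g(a,k)^+$ and an odd part $\M_g(a,k)^-$. The \emph{spin class} is the difference of their reduced closures,
\[
[\oM_g(a,k)]^\pm=[\oM_g(a,k)^+]-[\oM_g(a,k)^-]\in A^*(\oM_{g,n}).
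\]
We give a new proof of the following result of Holmes, Politopoulos and Sauvaget.

\begin{theorem}[{\cite[Theorem 1.1]{HPS}}]\label{thm:main}
For all $g$ and all odd $k$ and $a$, the class $[\oM_g(a,k)]^\pm$ is tautological. An explicit finite recursion writes it as a linear combination of decorated boundary strata.
\end{theorem}

\subsubsection*{Earlier work}
Two methods for the unsigned classes are relevant here.
\begin{enumerate}
\item For $k=1$, Sauvaget~\cite{Sau} imposes the zeros one at a time on the projectivized Hodge bundle. The boundary terms involve strata with residue conditions.
\item Farkas--Pandharipande~\cite{FP} and Schmitt~\cite{Sch} recover the classes from a sum over star graphs. This sum is the double ramification (DR) cycle by~\cite{HS}, and the DR cycle is Pixton's class by~\cite{BHPSS}.
\end{enumerate}
For spin classes, Wong~\cite{Wong} gave an algorithm conditional on their being tautological, and Costantini--Sauvaget--Schmitt~\cite{CSS} conjectured a signed star graph formula. The only proof of Theorem~\ref{thm:main} known to us is that of~\cite{HPS}, and it needs both methods. It proves the conjecture of~\cite{CSS} by comparing several logarithmic models of the DR locus, starting from the local rings found in~\cite{HS}. It then treats holomorphic strata by the first method, with Wong's identities for strata with residue conditions. That induction starts from the Segre classes of cones of spin sections, which are computed through Chiodo's formula. These Segre classes have since been applied to Masur--Veech volumes~\cite{BPV}.

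\subsubsection*{What is simplified}
Our main observation is that the signed star graph formula already determines the holomorphic strata. On a stratum whose only pole is a double pole, the residue theorem prevents the pole from colliding with a single zero. Restricting the formula to the corresponding boundary divisor gives a relation among holomorphic strata. This relation reduces them all to the number of odd theta characteristics. Segre classes, Chiodo's formula and classes of strata with residue conditions are no longer needed.

We also prove the signed star graph formula directly. The multiplicities and the signs are both read from one transition function, formula~\eqref{eq:transition}. This replaces the logarithmic models and the appeal to~\cite{HS}. The same computation covers $a\in(k\ZZ_{>0})^n$, where~\cite{HPS} uses the polynomiality of DR cycles in $a$.

The one deep input, shared with~\cite{HPS}, is the universal DR formula of~\cite{BHPSS}. It involves neither strata nor parity, and we state it as Theorem~\ref{thm:universal}. No result of~\cite{HPS} is used. The rest of the introduction states the two identities that make up the recursion.

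\subsection{The star graph formula}
A stable graph $\Gamma$ has vertices $V$, edges $E$, half-edges $H$ (legs included) and a gluing map $\zeta_\Gamma\colon\oM_\Gamma\to\oM_{g,n}$. We write $h\to v$ or $e\to v$ for incidence, and $\kappa_1=\pi_*\big(c_1(\omega_{\log})^2\big)$, where $\pi$ is the universal curve.

\subsubsection{The spin version of Pixton's class}
For $r\geq1$, let $W^r_\Gamma$ be the set of maps $w\colon H\to\{1,3,\ldots,2r-1\}$ such that
\[
w(i)\equiv a_i,\qquad w(h)+w(h')\equiv0,\qquad \sum_{h\to v}w(h)\equiv k(2g(v)-2+n(v))\pmod{2r}
\]
for all legs $i$, edges $(h,h')$ and vertices $v$. The part of degree $g$ of
\[
\exp\Big(\frac{\sum a_i^2\psi_i-k^2\kappa_1}{4}\Big)\sum_{\Gamma}\sum_{w\in W^r_\Gamma}\frac{r^{-h^1(\Gamma)}}{|\Aut\Gamma|}\,\zeta_{\Gamma*}\prod_{(h,h')\in E}\frac{1-\exp\big(-\frac{w(h)w(h')}{4}(\psi_h+\psi_{h'})\big)}{\psi_h+\psi_{h'}}
\]
is a polynomial in $r$ for large $r$, by~\cite[Appendix A]{JPPZ}. Its constant term is the explicit tautological class $\rP^\pm_g(a,k)$ of~\cite{CSS,HPS}.

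\subsubsection{Sums over star graphs}
A \emph{star graph} is a stable graph $\Gamma$ with a central vertex $v_0$ and a \emph{twist} $I\colon H\to\ZZ$ such that:
\begin{enumerate}
\item[(i)] $I(i)=a_i$ on legs, $I(h)+I(h')=0$ on edges, and $\sum_{h\to v}I(h)=k(2g(v)-2+n(v))$;
\item[(ii)] every edge joins $v_0$ to a vertex of $\Vout=V\setminus\{v_0\}$, and $I(h)\in k\ZZ_{>0}$ if $h\to v\in\Vout$.
\end{enumerate}
The vertices of $\Vout$ are called \emph{outlying}, and they have positive genus. We write $I(v)=(I(h))_{h\to v}$, and $I(e)=|I(h)|$ for $e=(h,h')$. Put
\[
\M_{\Gamma,I}=\M_{g(v_0)}(I(v_0),k)\times\prod_{v\in\Vout}\M_{g(v)}(I(v)/k).
\]
If $I$ is odd, meaning that all its values are odd, let $[\oM_{\Gamma,I}]^\pm$ be the product of the spin classes of the factors. Set
\[
\rH^\pm_g(a,k)=\sum_{(\Gamma,I)\text{ odd}}\frac{\prod_{e\in E}I(e)}{k^{|\Vout|}\,|\Aut(\Gamma,I)|}\,\zeta_{\Gamma*}[\oM_{\Gamma,I}]^\pm .
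\]
The graph without edges contributes $[\oM_g(a,k)]^\pm$.

\begin{theorem}\label{thm:star}
For odd $k$ and $a$,
\[
\rH^\pm_g(a,k)-\rP^\pm_g(a,k)=
\begin{cases}
0&\text{if }a\notin(k\ZZ_{>0})^n,\\
\rH^\pm_g(a/k)-\rP^\pm_g(a/k)&\text{if }a\in(k\ZZ_{>0})^n.
\end{cases}
\]
\end{theorem}

The first case is the conjecture of~\cite{CSS} that was proved in~\cite{HPS}. The second is a signed form of Schmitt's Conjecture~A$'$~\cite{Sch}; see also~\cite{HS}.

\subsection{Unmarked double zeros}
Now let $k=1$ and $g\geq1$. For $S\subset\{1,\ldots,n\}$ with $|S|\geq2$, let $D_S\simeq\oM_{g,n-|S|+1}\times\oM_{0,|S|+1}$ be the divisor where the markings in $S$ lie on a rational tail. For a class $\gamma$ on the first factor, let $\iota_S\gamma$ be the push-forward of $\gamma\otimes1$ to $\oM_{g,n}$. Let $a/S$ be the vector obtained by replacing the entries indexed by $S$ with the single entry $a_S=1+\sum_{i\in S}(a_i-1)$.

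Let $a$ be positive and odd with $|a|=2g-2+n$, and put $a'=(a_1+2,a_2,\ldots,a_n,-1)$. Let $\rH^{\pm}_{<g}(a')$ be the sum of the terms of $\rH^\pm_g(a')$ in which all vertices have genus less than $g$. We define
\[
\rR(a)=\sigma^*\big(\rP_g^\pm(a')-\rH^\pm_{<g}(a')\big),
\]
where $\sigma\colon\oM_{g,n}\to\oM_{g,n+1}$ is the gluing map with image $D_{\{1,n+1\}}$.

More generally, let $a$ be positive and odd with $n\geq1$ and $|a|=2g-2+n-2N$ for some $N\geq0$. We append $N$ entries equal to $3$ and forget them again by $\pi_N\colon\oM_{g,n+N}\to\oM_{g,n}$:
\[
\rY(a)=\frac1{N!}\,\pi_{N*}[\oM_g(a,3^N)]^\pm\in A^{g-1-N}(\oM_{g,n}).
\]
For $N=0$ this is the spin class of a holomorphic stratum.

\begin{theorem}\label{thm:holo}
We have $\rY(1,\ldots,1)=-2^{g-1}(2^g-1)$. If $N\geq1$, then
\begin{equation}\label{eq:recursion}
2\,\rY(a_1+2,a_2,\ldots,a_n)=a_1\psi_1\rY(a)-\sum_{\{1\}\subsetneq S\subset\{1,\ldots,n\}}a_S\,\iota_S\rY(a/S)+\frac1{N!}\,\pi_{N*}\rR(a,3^N).
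\end{equation}
\end{theorem}

Raising the order of one zero at a time is the idea of~\cite{Sau}, adapted to squares in~\cite[Section 5]{HPS}. In those recursions the class $c_1(\cO(1))$ of the projectivized Hodge bundle appears. Here the known class $\rR$ takes its place, so the initial datum is a number rather than a Segre class.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Products, push-forwards by gluing and forgetful maps, and pull-backs by gluing maps act on decorated boundary strata by explicit rules~\cite[Appendix A]{GP}. We use induction on $g$. In genus $0$ every spin class equals $1$.

Let $g\geq1$. The classes $\rR$ involve only Pixton's class and spin classes of smaller genus, so they are known. Each class $\rY$ on the right of~\eqref{eq:recursion} has $N$ unmarked zeros, and the one on the left has $N-1$. Up to order, every vector other than $(1,\ldots,1)$ occurs on the left. Descending induction from $N=g-1$ therefore computes all the $\rY(a)$, and in particular the spin classes of all holomorphic strata of genus $g$ with $k=1$.

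Now take any other pair $(a,k)$. In a star graph with an edge, the central vertex has genus less than $g$, and the outlying vertices carry holomorphic strata of genus at most $g$. Hence $[\oM_g(a,k)]^\pm$ is the only unknown term in Theorem~\ref{thm:star}.
\end{proof}

\section{Parity, deformations and limits of differentials}

This section collects classical facts about theta characteristics and strata. We denote by $\cJ\to\oM_{g,n}$ the Jacobian of line bundles of multidegree zero. It is smooth and separated, and multiplication $[m]$ by a positive integer is \'etale on it.

\subsection{Quadratic forms}
Theta characteristics $L$ on a smooth curve $C$ correspond to quadratic forms $q$ on $H_1(C,\ZZ/2)$ that refine the intersection form, and $h^0(L)\equiv\Arf(q)$ modulo $2$ \cite{Ati,Joh}. Explicitly, let $\gamma$ be a smooth simple closed curve avoiding the markings, and let $\nu$ be a continuous nowhere zero section of $L$, or of $L_a$, along $\gamma$. Then
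\begin{equation}\label{eq:winding}
q(\gamma)=1+\big(\text{winding number of }\nu^2(\dot\gamma)\text{ in }\CC^*\big)\bmod 2.
\end{equation}
There are $2^{g-1}(2^g+1)$ even forms and $2^{g-1}(2^g-1)$ odd ones. Tensoring $L$ with the flat bundle of monodromy $(-1)^{\langle\delta,\cdot\rangle}$ adds $\langle\delta,\cdot\rangle$ to $q$, and
\begin{equation}\label{eq:arf}
\Arf\big(q+\langle\delta,\cdot\rangle\big)=\Arf(q)+q(\delta).
\end{equation}

\subsection{Deformations}
In the rest of this section $k$ and $a$ have any parity. The next lemma is well known~\cite{Pol,Sch,BCGGM2}, and we include its proof for completeness.

\begin{lemma}\label{lem:deform}
Let $\eta$ be the $k$-differential at a point $(C,x)$ of $\M_g(a,k)$.
\begin{enumerate}
\item[(i)] The derivative of the section $K_a$ of $\cJ$ takes values in $H^1(\cO_C)=H^0(\omega_C)^\vee$. Its image is $\alpha^\perp$ if $\eta=\alpha^k$ is of holomorphic type, and is the whole space otherwise. The zero scheme of $K_a$ is smooth at $(C,x)$, of codimension $g-1$ or $g$ respectively.
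\item[(ii)] Suppose that $\eta$ is not of holomorphic type. For each $i$ with $a_i\in k\ZZ_{\leq0}$, let $\rho_i$ be the residue at $x_i$ of a local $k$-th root of $\eta$, viewed as a local function of $(C,x,\eta)$. If $\eta$ is the $k$-th power of a meromorphic $1$-form, the residue theorem gives the only linear relation among the $d\rho_i$. Otherwise there is none.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta=\alpha^k$ locally, and consider the map of analytic sheaves
\[
\partial\colon T_C\Big(-\sum x_i\Big)\to\cO_C,\qquad \theta\mapsto\frac{\mathrm{Lie}_\theta\,\eta}{\eta}=k\,\frac{d(\alpha(\theta))}{\alpha}.
\]
(i) Every first-order deformation of $(C,x)$ comes from regluing a fixed small disc by a vector field $\theta$ defined near its boundary. The transition function of $K_a$ then becomes $1+\varepsilon\,\partial\theta$. Up to a constant, its pairing with $\beta\in H^0(\omega_C)$ is
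\[
\oint\beta\,\partial\theta=-k\oint\alpha(\theta)\,d(\beta/\alpha).
\]
This vanishes for all $\theta$ exactly when $\beta/\alpha$ is constant, which gives the image. For smoothness it remains to show that the codimension is at most $g-1$ when $\eta$ is of holomorphic type. This holds because $\M_g(a/k)$ is the injective image of a locus cut out by $2g-2$ equations in the projectivized Hodge bundle.

(ii) The tangent space to the space of triples $(C,x,\eta)$ is the hypercohomology $\mathbb H^1$ of the two-term complex $\partial$. It fits in an exact sequence
\[
\mathbb H^1\to H^0(\coker\partial)\to H^2(C,\ker\partial).
\]
The sheaf $\coker\partial$ is supported at the markings. Replacing $\eta$ locally by $(1+\varepsilon f)\eta$ changes $\rho_i$ by $\frac\varepsilon k\Res_{x_i}(f\alpha)$, and these are independent linear forms on $H^0(\coker\partial)$. Away from the markings, $\ker\partial$ is the local system spanned by $1/\alpha$. By Poincar\'e duality, $H^2(C,\ker\partial)$ has dimension $1$ if $\alpha$ is globally defined and $0$ otherwise. This bounds the number of relations.
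\end{proof}

\subsection{Limits}\label{ssec:limits}
Let $\cC\to\Delta$ be a family of nodal curves over a small disc with coordinate $t$, smooth for $t\neq0$. Let $C_v$ be the normalized components of the central fibre. Let $G$ be a line bundle on $\cC$ which is trivial on the smooth fibres, and choose a section $\eta$ that trivializes it for $t\neq0$.

If $\eta$ has order $n_v$ along $C_v$, then $\eta_v=t^{-n_v}\eta|_{C_v}$ has zeros and poles only at the nodes. Let $I(h)$ be its order at the branch $h$. Near a node $zy=t^{m_e}$, where $z$ is the coordinate on the branch $h\to v$, the section $\eta$ is a generator of $G$ times $t^{n_v}z^{I(h)}$. So for an edge $e=(h,h')$ from $v$ to $v'$ we have
\begin{equation}\label{eq:twist}
I(h')=-I(h),\qquad n_{v'}-n_v=m_eI(h).
\end{equation}
In particular $I$ vanishes on loops, and $\eta_v$ generates $G$ across the corresponding nodes.

By an \emph{arc} we mean such a family of stable marked curves, together with a line bundle $F$ that is trivial on the central fibre and isomorphic to $K_a$ on the others. Take $G=K_a\otimes F^{-1}$ and set $I(i)=a_i$. Then $\eta_v$ is a $k$-differential, and $C_v\in\M_{g(v)}(I(v),k)$. We call $I$ the twist of the arc. The following count is due to Farkas--Pandharipande~\cite{FP} and Schmitt~\cite{Sch}.

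\begin{lemma}\label{lem:dimension}
Consider an arc with singular central fibre, and let $j$ be the number of $\eta_v$ that are not of holomorphic type. Then $j\geq1$, and the component of $\prod_v\M_{g(v)}(I(v),k)$ containing the central fibre has codimension $g-1+j$ in $\oM_{g,n}$. If $j=1$, then $(\Gamma,I)$ is a star graph, except that it may have loops at the central vertex.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:deform} the codimension is $|E|+\sum g(v)-(|V|-j)=g-1+j$. Every edge has a half $h$ with $I(h)\leq0$, and the differential at that end is not of holomorphic type. This gives the other claims.
\end{proof}

\section{The spin DR cycle and Pixton's class}

From now on $k$ and $a$ are odd. Over $\M_{g,n}$, the bundles $L_a$ with $L$ even, respectively odd, form a multisection of $\cJ$. Let $Z_a^+$ and $Z_a^-$ be the closures in $\cJ$. We define
\[
Z_a=[Z_a^+]-[Z_a^-],\qquad \DR^\pm_g(a,k)=0^!Z_a\in A^g(\oM_{g,n}),
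\]
where $0$ is the zero section. As in~\cite[Section 2]{HPS}, we evaluate this class by applying the universal DR formula to the universal spin curve.

\begin{proposition}\label{prop:pixton}
We have $\DR^\pm_g(a,k)=\rP^\pm_g(a,k)$.
\end{proposition}

\subsection{Spin curves}
We use the following facts from~\cite{Cor,Jar}. The stack $\oM^{1/2}_{g,n}$ of spin curves is smooth, and the parity is a locally constant function $[\pm]$ on it with values $\pm1$. The map $\epsilon\colon\oM_{g,n}^{1/2}\to\oM_{g,n}$ is proper, quasi-finite and flat. Each theta characteristic contributes $1/2$ to its degree.

The universal curve carries a line bundle $\cL$. A node $e$ of the stable curve, with smoothing parameter $t_e$, is of one of two kinds. A \emph{Ramond} node is left unchanged, and $t_e$ remains a local coordinate on $\oM^{1/2}_{g,n}$. Any other node is replaced by an exceptional $\PP^1$ on which $\cL$ has degree $1$. In that case $t_e=\tau_e^2$, where $\tau_e$ is a local coordinate and is the smoothing parameter of both new nodes. We have $\cL^{\otimes2}=\omega(-\cE)$, where $\cE$ is the divisor swept out by the exceptional components. By~\eqref{eq:winding}, a node is Ramond exactly when $q(\delta_e)=1$, where $\delta_e$ is its vanishing cycle on a nearby smooth curve.

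The next cancellation goes back to Cornalba~\cite{Cor}; see also~\cite{GKL,HPS}.

\begin{lemma}\label{lem:ramond}
For $R\subset E(\Gamma)$, consider the open and closed part of $\oM^{1/2}_{g,n}\times_{\oM_{g,n}}\oM_\Gamma$ on which $R$ is the set of Ramond edges. Its degree over $\oM_\Gamma$, weighted by $[\pm]$, is $2^{g-1}$ if $R=\emptyset$ and $0$ otherwise.
\end{lemma}

\begin{proof}
By flatness this degree is $\frac12\sum(-1)^{\Arf(q)}$, summed over the forms with $\{e:q(\delta_e)=1\}=R$. If $e\in R$, adding $\langle\delta_e,\cdot\rangle$ preserves this set of forms and reverses the sign, by~\eqref{eq:arf}. The sum over all $R$ is $2^{g-1}$.
\end{proof}

\subsection{The universal formula}
Let $\Pic$ be the smooth stack of line bundles $\mathfrak L$ of total degree $0$ on prestable $n$-marked curves of genus $g$. Let $\fZ\subset\Pic$ be the closure of the locus of trivial bundles on smooth curves.

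Let $X$ be one of $\oM_{g,n}$, $\oM_{g,n}^{1/2}$ and $\Pic$. Let $\zeta_\Gamma\colon X_\Gamma\to X$ be the base change of the gluing map, where $\Gamma$ is stable in the first two cases and prestable in the third. A \emph{piecewise polynomial} $f$ assigns to each connected component of each $X_\Gamma$ a polynomial $f_\Gamma$ in the edge lengths $\ell_e$. These must be compatible with isomorphisms and with contracting an edge, which sets $\ell_e=0$. Let $f_\Gamma^\circ\prod_e\ell_e$ be the sum of the monomials of $f_\Gamma$ that are divisible by $\prod_e\ell_e$, and put
\[
\Phi(f)=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\zeta_{\Gamma*}\Big(f^\circ_\Gamma\big|_{\ell_e=-\psi_h-\psi_{h'}}\Big).
\]
The map $\Phi$ is a ring homomorphism. It commutes with pull-back, where $\ell_e$ transforms like $\log t_e$; see \cite[Section 5]{MPS} and \cite[Section 6]{HMPPS}. Power series are truncated in degree $g$.

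\begin{theorem}[{\cite[Section 3 and Theorem 7]{BHPSS}}]\label{thm:universal}
On a prestable graph $\Gamma$ with multidegree $d$, put
\[
f^r_\Gamma=r^{-h^1(\Gamma)}\sum_u\exp\Big(\sum_{e=(h,h')}\frac{u(h)u(h')}{2}\,\ell_e\Big).
\]
The sum is over the maps $u\colon H\to\{0,\ldots,r-1\}$ that vanish on legs and satisfy $u(h)+u(h')\equiv0$ and $\sum_{h\to v}u(h)\equiv d(v)$ modulo $r$. The part of degree $g$ of $\exp\big(-\frac12\pi_*(c_1(\mathfrak L)^2)\big)\Phi(f^r)$ has coefficients that are polynomial in $r$ for large $r$. Its constant term is the operational class $[\fZ]$.
\end{theorem}

\subsection{Proof of Proposition~\ref{prop:pixton}}
Let $\varphi\colon\oM^{1/2}_{g,n}\to\Pic$ be the map defined by $\cL_a$. We first show that
\begin{equation}\label{eq:compare}
\DR_g^\pm(a,k)=2\,\epsilon_*\big([\pm]\cdot\varphi^*[\fZ]\big).
\end{equation}
Extend $\varphi$ from the zero section to $\tilde\varphi\colon\epsilon^*\cJ\to\Pic$, $F\mapsto\cL_a\otimes F^{-1}$. Over smooth curves, $\tilde\varphi$ is transverse to $\fZ$ and $\tilde\varphi^{-1}(\fZ)$ is the section $\cL_a$. We claim that the part of $\tilde\varphi^{-1}(\fZ)$ over the boundary has smaller dimension. It is enough to show that its fibre has dimension less than $|E|$ over a spin curve whose stable graph $\Gamma$ has $|E|\geq1$ edges.

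By Section~\ref{ssec:limits}, a limit of trivial bundles has only countably many possible pull-backs to the normalization. So the fibre has dimension at most $h^1(\Gamma)$, which is less than $|E|$ unless $\Gamma$ has one vertex. Suppose that it has one vertex. The two values of $I$ on an exceptional component then have the same sign by~\eqref{eq:twist}, so they cannot add up to the degree $1$, and the fibre is empty. If there is no exceptional component, the curve is irreducible, the limit bundle is trivial, and the fibre is a point.

Hence $\tilde\varphi^*[\fZ]$ is the class of the closure of the section $\cL_a$. Multiplying by $2[\pm]$ and pushing forward to $\cJ$ gives $Z_a$. Applying $0^!$ gives~\eqref{eq:compare}.

We now evaluate the right side of~\eqref{eq:compare}. We have $\cL_a^{\otimes2}=K_a(-\cE)$. On an exceptional component $K_a$ has degree $0$ and $\cE$ has degree $-2$. Therefore
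\[
4\,\pi_*\big(c_1(\cL_a)^2\big)=k^2\kappa_1-\sum_i a_i^2\psi_i-\Phi\Big(\sum_{e\notin R}\ell_e\Big).
\]
So $\varphi^*[\fZ]$ is the constant term in $r$ of the part of degree $g$ of
\[
\exp\Big(\frac{\sum a_i^2\psi_i-k^2\kappa_1}{8}\Big)\Phi(f),\qquad f=\exp\Big(\sum_{e\notin R}\frac{\ell_e}{8}\Big)\cdot\varphi^*f^r .
\]
The polynomial $f_\Gamma$ depends only on $(\Gamma,R)$. By Lemma~\ref{lem:ramond} and the projection formula, only $R=\emptyset$ contributes to~\eqref{eq:compare}, and it does so with a factor $2^g$.

When $R=\emptyset$, an exceptional vertex of degree $1$ cuts each edge $e=(h,h')$ into two edges of length $\ell_e/2$. The condition at this vertex reads $u(h)+u(h')=r-1$. On the half-edges of $\Gamma$ other than legs, put $w=2u+1$. The conditions at the vertices of $\Gamma$ become those defining $W_\Gamma^r$, so $u\mapsto w$ is a bijection onto $W^r_\Gamma$. The coefficient of $\ell_e$ in the exponent of $f_\Gamma$ is
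\[
\frac18+\frac{u(h)(r-u(h))+u(h')(r-u(h'))}{4}=\frac{w(h)w(h')}{8}.
\]
In degree $g$, the factor $2^g$ turns every denominator $8$ into $4$. The result is $\rP^\pm_g(a,k)$. \qed

\section{Multiplicities and signs of star graphs}

In this section we compute $0^!Z_a$ as a cycle and prove Theorem~\ref{thm:star}. The role of residues in the multiplicities was found by Holmes and Schmitt~\cite{HS}. Plumbing in normal coordinates is the method of~\cite{BCGGM1,BCGGM2}. The cancellation of even twists by rotating a node appears in~\cite{Wong} and~\cite[Section 4]{HPS}.

\subsection{Branches along the zero section}
Let $A_a\subset\cJ$ be the closure of the section $K_a$ over $\M_{g,n}$. Since $[2]$ is \'etale, $[2]^{-1}A_a=Z_a^+\cup Z_a^-$. Near a point $0_p$ of the zero section, $[2]$ is an analytic isomorphism that fixes the zero section. So each analytic branch of $A_a$ at $0_p$ has a sign. It is the parity of the $L$ for which $L_a$ is the square root of $K_a$ close to zero.

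Suppose that $a=kb$ with $b$ positive. Then $L_a=L_b^{\otimes k}$, so the local isomorphism $[k]$ identifies the branches of $A_b$ with some of the branches of $A_a$, and it preserves signs. We call these branches \emph{excess}, and we put
\[
\rD=0^!\big([k]^*Z_a-Z_b\big)=\DR_g^\pm(a,k)-\DR_g^\pm(b).
\]
If $a\notin(k\ZZ_{>0})^n$, no branch is called excess, and we put $\rD=\DR^\pm_g(a,k)$. In both cases $\rD$ is the intersection of the zero section with the signed sum of the non-excess branches.

Over $\M_{g,n}$ there is one branch at each point of the stratum, and it is excess exactly when $\eta$ is of holomorphic type. By Lemma~\ref{lem:deform}, the other components of the stratum have codimension $g$ and occur in $\rD$ with their sign as coefficient.

We call a boundary point \emph{general} if it avoids a countable union of subvarieties of codimension greater than $g$ in $\oM_{g,n}$, which we enlarge when needed. The boundary part of a cycle of codimension $g$ is determined by its germs at general points.

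\begin{lemma}\label{lem:support}
Let $p$ be a general boundary point, and take an arc through $0_p$ in a non-excess branch. Then its twist defines a star graph $(\Gamma,I)$, and $p\in\M_{\Gamma,I}$. In particular, the intersection defining $\rD$ is proper.
\end{lemma}

\begin{proof}
Since $p$ is general, $j=1$ in Lemma~\ref{lem:dimension}. We only have to exclude a loop $(h,h')$ at $v_0$. At such a loop $\eta_{v_0}$ generates $\omega^{\otimes k}$, so $\rho_h^k=(-\rho_{h'})^k$. By Lemma~\ref{lem:deform}(ii) this condition raises the codimension, unless $\eta_{v_0}=\alpha^k$ and $h,h'$ are the only poles of $\alpha$. In that case the curve is irreducible, $a=kb$ with $b$ positive, and $\alpha$ trivializes $K_b$. Near an irreducible curve $A_a$ is a section, so its only branch is excess.
\end{proof}

\subsection{Plumbing}
Fix a general boundary point $p=(C,x)$ with dual graph $\Gamma$. Let $B$ be its universal deformation space, and let $B_0\subset B$ be the locus where all nodes persist. Let $I$ be a twist making $\Gamma$ a star graph with $p\in\M_{\Gamma,I}$. We view $\M_{\Gamma,I}$ as a smooth germ in $B_0$, and we put $b_e=I(e)/k$.

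Over $\M_{\Gamma,I}$, choose the $k$-differential $\eta_0$ on the central component and the holomorphic $1$-forms $\alpha_v$ on the outlying ones. At each node choose coordinates $z_e$ and $y_e$ in which they have the usual normal forms
\[
\eta_0=\Big(\big(\rho_e-z_e^{-b_e}\big)\frac{dz_e}{z_e}\Big)^k,\qquad\alpha_v=y_e^{b_e}\,\frac{dy_e}{y_e}.
\]
These coordinates exist in families by the implicit function theorem. If $\eta_0$ has a global $k$-th root, we use that root at every node. Extend the coordinates arbitrarily over $B_0$. Gluing in the necks $z_ey_e=t_e$ identifies $B$ with $B_0\times\Delta^E$.

Choose a common multiple $m$ of the $b_e$, and one edge $e_v$ at each $v\in\Vout$. Introduce variables $s_v\in\CC$ for $v\in\Vout$ and $c_e\in\CC^*$ for $e\in E$, with $c_{e_v}=1$, and set
\[
t_e=c_e\,s_v^{m/b_e}\qquad\text{for }e\to v\in\Vout.
\]
This maps a neighbourhood $X_I$ of $\{s=0\}$ in $B_0\times\CC^{\Vout}\times(\CC^*)^{h^1(\Gamma)}$ to $B$, and $\dim X_I=\dim B$.

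The curve over $X_I$ is covered by a central piece, the necks, and the outlying pieces. Let $T$ be the Cartier divisor with equations $1$, $z_e^{b_e}$ and $s_v^m$ on these three kinds of pieces. The line bundle $F=K_a(kT)$ has multidegree zero and equals $K_a$ on smooth fibres. It defines a map
\[
\phi\colon X_I\to A_a .
\]
Over the part of $X_I$ whose first coordinate lies in $\M_{\Gamma,I}$, the bundle $F$ is generated by $\eta_0$ on the central piece and the necks, and by $s_v^{-km}\alpha_v^k$ on the outlying pieces. Substituting $z_e=t_e/y_e$ gives the transition function on the annulus where they overlap:
\begin{equation}\label{eq:transition}
\frac{\eta_0}{s_v^{-km}\alpha_v^k}=c_e^{-I(e)}\big(1-\rho_e\,c_e^{b_e}\,s_v^m\,y_e^{-b_e}\big)^k .
\end{equation}
Setting $s=0$ and using $c_{e_v}=1$, we see that $\phi^{-1}(0_p)$ is the finite set
\[
\Sigma_I=\big\{(p,0,c):c_e^{I(e)}=1\text{ for all }e\big\}.
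\]
So the germ of $X_I$ at each $\xi\in\Sigma_I$ maps finitely onto a branch of $A_a$. We give $\xi$ the sign of this branch, and we call $\xi$ excess if the branch is. When $a=kb$ with $b$ positive, $F$ is the $k$-th power of $K_b(T)$, and $\xi$ is excess exactly when $K_b(T)$ is trivial at $\xi$. Thus
\begin{equation}\label{eq:excess}
\xi\text{ is excess}\iff a\in(k\ZZ_{>0})^n,\ \ \eta_0\text{ is a $k$-th power, and }c_e^{b_e}=1\text{ for all }e.
\end{equation}

\begin{lemma}\label{lem:cover}
Each non-excess branch of $A_a$ at $0_p$ arises from exactly one twist $I$. The degrees of the germs $(X_I,\xi)$ that map onto it add up to $d_I=\prod_{v\in\Vout}m/b_{e_v}$.
\end{lemma}

\begin{proof}
Take an arc in the branch which, away from the origin, avoids the other branches and the images of the ramification loci. After a sufficiently ramified base change, the sum of the degrees is the number of lifts of the arc to $X_I$. The equations of $T$ show that an arc which lifts to $X_I$ has twist $I$.

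Conversely, let $I$ be the twist of the arc. By Lemma~\ref{lem:support} the space $X_I$ is defined. There are $d_I$ ways to solve the equations $s_v^{m/b_{e_v}}=t_{e_v}$. By~\eqref{eq:twist}, the order of $t_e^{b_e}$ along the arc is the same for all $e\to v$. So each $c_e=t_e/s_v^{m/b_e}$ is a unit, and every solution gives one lift. It passes through $\Sigma_I$ because $\cJ$ is separated.
\end{proof}

\begin{lemma}\label{lem:multiplicity}
Near a non-excess point $\xi=(p,0,c)\in\Sigma_I$, the scheme $\{\phi=0\}$ is supported on $\M_{\Gamma,I}\times\{0\}\times\{c\}$ and has multiplicity $m^{|\Vout|}$ along it.
\end{lemma}

\begin{proof}
The logarithm of $\cJ$ and a trivialization of the Hodge bundle turn $\phi$ into a map $\Psi$ from the germ $(X_I,\xi)$ to $H^0(\omega_C)^\vee$. Choose coordinates $f_j$ on $B_0\times(\CC^*)^{h^1(\Gamma)}$ that cut out $\M_{\Gamma,I}\times\{c\}$. There are $g-|\Vout|$ of them. We will show that the components of $\Psi$ generate the ideal $\mathfrak a=(f_j,s_v^m)$.

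On $\{f=0\}$, the logarithm of~\eqref{eq:transition} is a \v{C}ech cocycle for $\Psi$. Up to a fixed nonzero constant, its pairing with a section $\beta$ of the Hodge bundle is
\begin{equation}\label{eq:pairing}
\langle\Psi,\beta\rangle=\frac{-1}{2\pi i}\sum_{v\in\Vout}\sum_{e\to v}\oint\log\big(1-\rho_ec_e^{b_e}s_v^my_e^{-b_e}\big)\,\beta ,
\end{equation}
with integrals over fixed circles $|y_e|=\text{const}$. Hence the components of $\Psi$ lie in $\mathfrak a$. If $\mathfrak m$ is the maximal ideal, we can write
\[
\Psi\equiv\sum_jf_jU_j+\sum_vs_v^mU_v\pmod{\mathfrak{ma}}
\]
with constant vectors $U_j$ and $U_v$. By Nakayama's lemma it suffices to show that these $g$ vectors are independent.

The $U_j$ span the image of the derivative of $\Psi$ along $\{s=0\}$. By~\eqref{eq:transition}, varying $c$ gives the Lie algebra of the torus in the Jacobian of $C$. Modulo this subspace, the variation along $B_0$ is given by Lemma~\ref{lem:deform}(i) on each component. So the $U_j$ form a basis of the annihilator of the forms $\alpha_v$, each extended by zero to $C$.

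Taking $\beta=\alpha_{v'}$ at $\xi$ in~\eqref{eq:pairing} gives $\langle U_v,\alpha_{v'}\rangle=0$ for $v'\neq v$, and
\[
\langle U_v,\alpha_v\rangle=\sum_{e\to v}c_e^{b_e}\rho_e .
\]
The coefficients $c_e^{b_e}$ are $k$-th roots of unity, and one of them is $1$. Since $p$ is general, Lemma~\ref{lem:deform}(ii) shows that this sum can vanish only by the residue theorem. Then $\eta_0$ is a $k$-th power, all its poles are nodes on $C_v$, and all $c_e^{b_e}$ equal $1$. By~\eqref{eq:excess}, this would make $\xi$ excess.
\end{proof}

\begin{lemma}\label{lem:sign}
If $I$ is odd, the sign of every $\xi\in\Sigma_I$ is the product of the signs of $\eta_0$ and of the $\alpha_v$. Otherwise the signs of the non-excess points of $\Sigma_I$ add up to zero.
\end{lemma}

\begin{proof}
Let $F^{1/2}$ be the square root of $F$ near $\xi$ that is trivial at $\xi$. On a nearby smooth fibre it equals $L_a$ for some $L$, with quadratic form $q$, and the sign of $\xi$ is $(-1)^{\Arf(q)}$. Extend a trivialization of $F^{1/2}$ at $\xi$ to a continuous nowhere zero section $\nu$ on nearby fibres. Up to a constant, $\nu^2$ is close to the generators of $F$ that appear in~\eqref{eq:transition}. So by~\eqref{eq:winding}, $q$ restricts on each piece to the form defined by $\eta_0$ or $\alpha_v$, and
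\[
q(\delta_e)=1+I(e)\bmod2 .
\]
If $I$ is odd, $q$ vanishes on the span $W$ of the $\delta_e$. Its Arf invariant is then that of the induced form on $W^\perp/W=\bigoplus_vH_1(C_v,\ZZ/2)$. This proves the first claim.

Suppose that $I$ is even on some edge at $v\in\Vout$. The sum $\sum_{h\to v}(I(h)-k)$ is even and the legs are odd, so there are at least two such edges. Choose one, $e$, different from $e_v$. Multiplying $c_e$ by $\exp(2\pi i/b_e)$ permutes the non-excess points, and we claim that it reverses their signs.

Follow the path $c_e\exp(2\pi i\theta/b_e)$, $0\leq\theta\leq1$, from $\xi$ to its image $\xi'$. Continue $F^{1/2}$ over a neighbourhood of this path; the parity on smooth fibres stays constant. By~\eqref{eq:transition}, the gluing of $F^{1/2}$ at $e$ is multiplied by $\exp(-\pi ik\theta)$, which ends at $-1$. So the continued root differs from the root that is trivial at $\xi'$ by the flat bundle of monodromy $(-1)^{\langle\delta_e,\cdot\rangle}$. Since $q(\delta_e)=1$, the two have opposite parities by~\eqref{eq:arf}.
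\end{proof}

\subsection{Proof of Theorem~\ref{thm:star}}
By Lemmas~\ref{lem:cover} and~\ref{lem:multiplicity} and the projection formula, the germ of $\rD$ at $p$ is a sum over the twists $I$ and the non-excess points $\xi\in\Sigma_I$. Each such point contributes $[\M_{\Gamma,I}]$, multiplied by its sign and by
\[
\frac{m^{|\Vout|}}{d_I}=\prod_{v\in\Vout}b_{e_v}.
\]
By Lemma~\ref{lem:sign}, only odd twists survive, and their sign is the one in $[\oM_{\Gamma,I}]^\pm$. Moreover
\[
|\Sigma_I|\cdot\prod_{v\in\Vout}b_{e_v}=\frac{\prod_{e}I(e)}{k^{|\Vout|}} .
\]
Summing over the twists on the dual graph of $p$ amounts to summing over isomorphism classes of star graphs with the weight $1/|\Aut(\Gamma,I)|$. Together with the contribution of $\M_{g,n}$, this gives $\rD=\rH^\pm_g(a,k)$ if $a\notin(k\ZZ_{>0})^n$.

If $a=kb$ with $b$ positive, we must omit the excess points. By~\eqref{eq:excess}, they occur on the components of $\M_{\Gamma,I}$ where $\eta_0$ is a $k$-th power, and their total weight there is $\prod_eb_e$. This is the term of the star graph $(\Gamma,I/k)$ in $\rH_g^\pm(b)$. In the interior we omitted $[\oM_g(b)]^\pm$. Hence $\rD=\rH^\pm_g(a,k)-\rH^\pm_g(b)$. In both cases Proposition~\ref{prop:pixton} completes the proof. \qed

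\section{Strata of holomorphic differentials}

In this section $k=1$ and $g\geq1$, and we prove Theorem~\ref{thm:holo}. We need two facts about colliding markings. In both, $a$ is positive and odd with $|a|=2g-2+n$.

\subsection{Collisions of markings}
The first fact is the familiar operation of breaking up a zero~\cite{KZ}, stated for cycles.

\begin{lemma}\label{lem:collision}
We have $D_S\cdot[\oM_g(a)]^\pm=\iota_S[\oM_g(a/S)]^\pm$.
\end{lemma}

\begin{proof}
Each component of $D_S\cap\oM_g(a)$ has codimension $g$, so Lemma~\ref{lem:dimension} applies at its general point with $j=1$. Outlying vertices have positive genus, so the rational tail is the central component and the curve has one node. We may therefore work on the open set of curves that have no node other than this one.

On this open set, contract the rational tails. We get a family of smooth curves with markings that may coincide. Let $Q$ be the zero scheme of the section $\omega(-\sum(a_i-1)x_i)$ of its Jacobian. As in the proof of Lemma~\ref{lem:deform}(i), every component of $Q$ has codimension at most $g-1$. The scheme $Q\cap D_S$ is $\M_g(a/S)\times\M_{0,|S|+1}$, which is smooth of codimension $g$. So along $D_S$, the scheme $Q$ is smooth and transverse to $D_S$, and it coincides with $\oM_g(a)$. The signs agree because $\cO(\sum\frac{a_i-1}{2}x_i)$ is a family of theta characteristics on smooth curves over $Q$.
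\end{proof}

The second fact is the simplest case of the global residue condition of~\cite{BCGGM1}. It plays the role that the emptiness of strata with a single simple pole plays in~\cite[Appendix]{FP}.

\begin{lemma}\label{lem:residue}
For $a'=(a_1+2,a_2,\ldots,a_n,-1)$, the closure $\oM_g(a')$ is disjoint from $D_{\{1,n+1\}}$.
\end{lemma}

\begin{proof}
Suppose that a family of differentials in the stratum has its limit curve in $D_{\{1,n+1\}}$. Choose a coordinate $z$ on the rational tail with $x_1=0$, $x_{n+1}=1$ and the node at $\infty$. By Section~\ref{ssec:limits}, a rescaling of the family converges on the tail to
\[
\frac{z^{a_1+1}\,dz}{(z-1)^2}.
\]
This form has residue $a_1+1\neq0$ at $x_{n+1}$. But on the smooth fibres $x_{n+1}$ is the only pole, so the residue there is zero.
\end{proof}

\begin{proposition}\label{prop:relation}
We have
\begin{equation}\label{eq:relation}
\rR(a)=-a_1\psi_1[\oM_g(a)]^\pm+\sum_{S\supsetneq\{1\}}a_S\,\iota_S[\oM_g(a/S)]^\pm .
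\end{equation}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:star}, $\rP^\pm_g(a')-\rH^\pm_{<g}(a')$ is the sum of the terms of $\rH_g^\pm(a')$ that have a vertex of genus $g$. One of them is $[\oM_g(a')]^\pm$, and $\sigma^*$ kills it by Lemma~\ref{lem:residue}. Each of the others has one edge and a rational central vertex, which carries the pole and a nonempty set $S\subset\{1,\ldots,n\}$ of further markings.

If $1\notin S$, then $D_{S\cup\{n+1\}}$ is disjoint from $D_{\{1,n+1\}}$. If $1\in S$, the edge has twist $a_S$ and the outlying vertex carries $a/S$, where $a/\{1\}=a$. For $S=\{1\}$ the self-intersection formula gives the first term of~\eqref{eq:relation}. For larger $S$ the two divisors meet transversally, and we get the remaining terms.
\end{proof}

Relations between $\psi_1[\oM_g(a)]$ and DR cycles also appear in~\cite{Sauflat} and~\cite[Lemma 1.9]{HPS}. In the latter the holomorphic classes are an input. We use~\eqref{eq:relation} to determine them.

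\subsection{Proof of Theorem~\ref{thm:holo}}
Let $|a|=2g-2+n-2N$ with $N\geq1$. Write~\eqref{eq:relation} for the vector $\tilde a=(a,3^N)$, and substitute
\[
\psi_1=\pi_N^*\psi_1+\sum_{\emptyset\neq S'\subset\{n+1,\ldots,n+N\}}D_{\{1\}\cup S'}.
\]
By Lemma~\ref{lem:collision}, the right side becomes $-a_1\pi_N^*\psi_1\cdot[\oM_g(\tilde a)]^\pm$ plus a combination of the classes $\iota_S[\oM_g(\tilde a/S)]^\pm$. Now apply $\frac1{N!}\pi_{N*}$. The first term gives $-a_1\psi_1\rY(a)$. The others are of three kinds.
\begin{itemize}
\item If $S\subset\{1,\ldots,n\}$, we get $a_S\,\iota_S\rY(a/S)$.
\item If $S=\{1,j\}$ with $j>n$, the coefficient is $a_S-a_1=2$. The $N$ such sets together give $2\,\rY(a_1+2,a_2,\ldots,a_n)$.
\item Otherwise $|S|\geq3$ and $S$ contains a forgotten marking. Then $\pi_N$ has fibres of positive dimension on the factor $\oM_{0,|S|+1}$, and we get $0$.
\end{itemize}
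This proves~\eqref{eq:recursion}.

It remains to compute the class $\rY(1,\ldots,1)$, which has degree $0$. For $g=1$ it is $-1$, since the trivial theta characteristic is odd. Let $g\geq2$. By Lemma~\ref{lem:deform}, a holomorphic stratum with $j$ markings has dimension $2g-2+j$. A differential with zeros of even order has at most $g-1$ of them. So a general curve carries finitely many such differentials up to scale, and each has $g-1$ double zeros. It follows that $h^0(L)\leq1$ for all its theta characteristics, and that these differentials correspond to the $2^{g-1}(2^g-1)$ odd ones. The $(g-1)!$ orderings of the zeros cancel the factor $1/N!$. \qed

\begin{remark}
As a check, take $g=2$ and $a=(1)$, and restrict to curves of compact type. Pixton's class contributes $\frac25\delta_1$ to $\pi_{1*}\rR(1,3)$, and the graphs of smaller genus contribute $2\delta_1$, where $\delta_1$ is the class of the boundary divisor. Since $\rY(1)=-6$, formula~\eqref{eq:recursion} gives $[\oM_2(3)]^\pm=-3\psi_1+\frac65\delta_1$. This is minus the class of the Weierstrass divisor~\cite{EH}, as it should be, because this stratum is odd.
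\end{remark}

\end{document}
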